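\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{\bf A short proof that distances in high genus\\
unicellular maps are logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray proved that typical distances and the diameter of a uniform
unicellular map with $n$ edges are of order $\log n$ when the genus is
proportional to $n$. We give a short proof by counting, with no
exploration process, branching process or local limit theorem. The lower
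bound follows from the fact that the map contains, on average, exactly as
many paths as stars of each size. The upper bound reduces to a path with a
random perfect matching. We also recover Ray's bound on the local
injectivity radius.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \textbf{map} is a finite connected multigraph drawn without crossings on
a closed oriented surface, so that it cuts the surface into discs, called
faces. Maps are considered up to orientation preserving homeomorphism, and
each has a distinguished oriented edge, its root. A map with one face is
\textbf{unicellular}; those of genus $0$ are the plane trees. By Euler's
formula, a unicellular map with $n$ edges and genus $g$ has
\begin{equation}\label{eq:euler}
N=n+1-2g
\end{equation}
vertices. Let $\mathcal U_{g,n}$ be the set of these maps, let $U_{g,n}$ be
a uniform element of it, and write $d$ for graph distance. Our purpose is
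to give a simpler proof of the main theorem of \cite{Ray}.

\begin{thm}[Ray \cite{Ray}]\label{thm:main}
Suppose that $n_l\to\infty$ and $g_l/n_l\to\theta\in(0,1/2)$. Let $V_1,V_2$
be independent uniform vertices of $U_{g_l,n_l}$. For some $0<\ve<C$
depending only on $\theta$,
\begin{itemize}
\item[(i)] $\P(d(V_1,V_2)>\ve\log n_l)\to1$ as $l\to\infty$;
\item[(ii)] $\P(d(V_1,V_2)>C\log n_l)<c\,n_l^{-3}$ for some constant $c$.
\end{itemize}
\end{thm}

The proof gives an error $O(n_l^{-1/2})$ in (i). It gives (ii) for the
diameter itself, and with any exponent in place of $3$
(Theorem~\ref{thm:upper}).

\begin{corollary}[Ray \cite{Ray}]
In the same setting, there are $\ve,C>0$ such that
\[
\P(\ve\log n_l<\diam(U_{g_l,n_l})<C\log n_l)\to1 .
\]
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main}(i) with Theorem~\ref{thm:upper}.
\end{proof}

Much has been learned about this regime. Angel, Chapuy, Curien and Ray
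\cite{ACCR} identified the local limit of $U_{g,n}$, Louf \cite{Louf} found
large expanders in it, and Janson and Louf \cite{JL} obtained the limit
laws of its vertex degrees and short cycle counts. For high genus
triangulations, Budzinski, Chapuy and Louf \cite{BCL} proved that distances
are logarithmic, and Lions \cite{Lions} determined the constant for typical
distances.

The only earlier proof of Theorem~\ref{thm:main} that we know is the
original one. It starts from the bijection of Chapuy, F\'eray and Fusy
\cite{CFF} and compares two exploration processes, one for each bound, with
Galton--Watson trees. This requires a local limit theorem, deviation
estimates for branching processes, and bounds on the height and volume
growth of random trees. We keep the bijection and need none of the other
tools. The only further result that we quote is the classical cycle lemma.

With a little more work, our lower bound also gives the second theorem of
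\cite{Ray}. As in that paper, cycles of graphs are called
\textbf{circuits}, to distinguish them from cycles of permutations. Loops
and pairs of parallel edges count as circuits. Let $B_r(v)$ be the subgraph
induced by the vertices at distance at most $r$ from $v$, and let $v^*$ be
the origin of the root.

\begin{defn}
The \textbf{local injectivity radius} $I_{g,n}$ of $U_{g,n}$ is the
supremum of the integers $r$ for which every circuit of $B_r(v^*)$ is
contractible on the surface.
\end{defn}

\begin{thm}[Ray \cite{Ray}]\label{thm:inj}
In the setting of Theorem~\ref{thm:main}, there is $\ve>0$ such that
$\P(I_{g_l,n_l}>\ve\log n_l)\to1$.
\end{thm}

Our upper bound uses several ideas from graph theory. Bollob\'as and Chung
\cite{BC} showed that a cycle with a random matching has logarithmic
diameter. Krivelevich, Reichman and Samotij \cite{KRS} showed the same for
any connected graph with independent random edges added. As they do, we
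grow a ball to logarithmic size using only connectivity and then use
expansion. The passage from a tree to a path is due to Sekanina \cite{Sek}.
Bounding the diameter of a reduced graph first and restoring the edge
lengths afterwards is also a familiar device; see for example \cite{AC}.
We prove every statement of this kind that we use.

From now on we omit the index $l$. Put $\eta=\frac12\min(\theta,1-2\theta)$.
Finitely many terms of the sequence affect only the constant $c$, so we may
assume throughout that
\begin{equation}\label{eq:range}
g\ge\eta n,\qquad n-2g\ge\eta n,\qquad n\ge6/\eta^2 .
\end{equation}
Constants, including those in $O(\cdot)$, depend only on $\eta$ unless
stated otherwise. We write $[m]=\{1,\dots,m\}$. Paths have no repeated
vertex, and a loop contributes $2$ to the degree.

\paragraph{Overview of the paper:} Section~\ref{sec:prelim} recalls the
bijection and shows that the degree of a uniform vertex has an exponential
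moment. Two short computations used there are in
Appendices~\ref{app:lambda} and~\ref{app:comp}. Section~\ref{sec:outline}
explains the plan. Section~\ref{sec:lower} proves
Theorems~\ref{thm:main}(i) and~\ref{thm:inj}, and Section~\ref{sec:upper}
proves Theorem~\ref{thm:main}(ii).

\section{Preliminaries}\label{sec:prelim}

\subsection{The bijection}

Identify the vertices of a plane tree with $n$ edges with $[n+1]$, in
depth-first order. A \textbf{$C$-decorated tree} of genus $g$ is such a
tree together with a permutation of $[n+1]$ having $N$ cycles, each of odd
length and each carrying a sign $\pm$. Its underlying graph is obtained by
merging the vertices of each cycle into one and keeping all edges.

\begin{thm}[{Chapuy, F\'eray and Fusy \cite[Theorem 5]{CFF}}]\label{thm:CFF}
The $C$-decorated trees with $n$ edges and genus $g$ are in bijection with
$2^{n+1}$ disjoint copies of $\mathcal U_{g,n}$, in such a way that
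corresponding objects have the same underlying graph.
\end{thm}

We use this in the following form, a version of the marked trees of
\cite{Ray}. Take three independent objects:
\begin{itemize}
\item a uniform plane tree $T$ with $n$ edges;
\item a uniform ordering $\pi_1,\dots,\pi_{n+1}$ of $[n+1]$;
\item a sequence $\lambda=(\lambda_1,\dots,\lambda_N)$ of odd positive
integers with sum $n+1$, chosen with probability proportional to
$\prod_i\lambda_i^{-1}$.
\end{itemize}
Cut the list $\pi$ into consecutive \textbf{blocks} of sizes
$\lambda_1,\dots,\lambda_N$. Let $G$ be the graph on $[N]$ obtained from
$T$ by merging the $i$th block into a single vertex $i$, for each $i$.

\begin{prop}\label{prop:model}
The graph $G$ has the law of the underlying graph of $U_{g,n}$ with its
vertices numbered uniformly at random.
\end{prop}
\begin{proof}
Number the cycles of a uniform $C$-decorated tree uniformly at random. This
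gives an ordered partition of $[n+1]$, independent of the tree. A given
partition with odd sizes $\lambda_1,\dots,\lambda_N$ has probability
proportional to $\prod_i(\lambda_i-1)!$. In the construction of $G$ its
probability is proportional to $\prod_i\lambda_i^{-1}\cdot\prod_i\lambda_i!$,
which is the same. Now apply Theorem~\ref{thm:CFF}.
\end{proof}

\subsection{A typical block}

We need just one fact about $\lambda$, and only for the lower bounds.
Estimates of this kind are derived from local limit theorems in
\cite{Ray,JL}. Appendix~\ref{app:lambda} gives a direct proof.

\begin{lem}\label{lem:lambda}
For every integer $j\ge0$, we have $\P(\lambda_1=2j+1)\le(1+\eta^2/3)^{-j}$.
\end{lem}

\subsection{Large deviation estimates for gaps and degrees}

The \textbf{gaps} of a set $\{a_1<\dots<a_q\}\subseteq[m]$ are the numbers
$a_{i+1}-a_i$ for $0\le i\le q$, where $a_0=0$ and $a_{q+1}=m+1$. The gaps
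of a uniform $q$-subset form a uniform sequence of $q+1$ positive integers
with sum $m+1$. The following standard Chernoff bound is proved in
Appendix~\ref{app:comp}.

\begin{lem}\label{lem:comp}
Let $\Sigma$ be the sum of $j$ gaps, with prescribed distinct indices, of a
uniform $q$-subset of $[m]$. For every integer $t\ge0$,
\[
\P(\Sigma>t)\le2^j e^{-qt/(2m)} .
\]
\end{lem}

In the rest of the paper, $V$ is a uniform vertex of $U_{g,n}$ and $\Delta$
is its degree.

\begin{lem}\label{lem:degree}
There is a constant $a\in(0,1]$ such that $\E e^{2a\Delta}=O(1)$.
\end{lem}
\begin{proof}
Let $c(v)$ be the number of children of $v$ in $T$. The cycle lemma
\cite{DM} says that, for any sequence of $n+1$ nonnegative integers with
sum $n$, exactly one of its $n+1$ cyclic shifts is the depth-first list of
child numbers of a plane tree. That list determines the tree. Hence a
uniform cyclic shift of $(c(1),\dots,c(n+1))$ is uniform among all such
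sequences, and therefore so is a uniform rearrangement. It follows that
the numbers $c(\pi_i)+1$ are distributed as the gaps of a uniform
$n$-subset of $[2n]$. They are independent of $\lambda$.

By Proposition~\ref{prop:model} we may take $\Delta$ to be the degree of
vertex $1$ in $G$, so that $\Delta\le\sum_{i\le\lambda_1}(c(\pi_i)+1)$.
Conditioning on $\lambda_1$ and using Lemma~\ref{lem:comp}, we get
\[
\P(\Delta>t)\le\P(\lambda_1>t/4)+2^{t/4}e^{-t/4}
\]
for integers $t\ge0$. By Lemma~\ref{lem:lambda} this decays exponentially
in $t$, uniformly in $n$.
\end{proof}

\section{Proof outline}\label{sec:outline}

For the lower bound we count paths. A path with $\ell$ edges and a star
with $\ell$ edges both have $2\ell$ corners. We can therefore cut one out
of a map and put the other in its place without changing the surface or
the face. So the expected numbers of paths and stars agree. The number of
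stars is controlled by the degrees, and Lemma~\ref{lem:degree} then shows
that balls grow at most exponentially in mean.

For the upper bound we fix $T$ and $\lambda$ arbitrarily. A block of size
$2j+1$ contains $j$ disjoint pairs, so the gluing always identifies $g$
uniformly chosen disjoint pairs. We use only these identifications. We
list the vertices of $T$ so that consecutive ones are close. The $2g$
paired vertices, in this order, form a path with a uniform perfect
matching, and that graph has diameter $O(\log n)$. Its geodesics are
independent of the gaps between paired vertices, so by
Lemma~\ref{lem:comp} they can be followed in $G$ in $O(\log n)$ steps.

\section{Lower bound and injectivity radius}\label{sec:lower}

Both results follow from the next theorem, in which $|B_r(V)|$ is the
number of vertices of the ball.

\begin{thm}\label{thm:lower}
Let $b=2/a\ge2$, with $a$ as in Lemma~\ref{lem:degree}. For all integers
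$r\ge0$,
\begin{itemize}
\item[(i)] $\E|B_r(V)|=O(b^r)$;
\item[(ii)] $\P(B_r(V)\text{ contains a circuit})=O(b^{2r}n^{-1/4})$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\ve=1/(2\log b)$ and $r=\lfloor\ve\log n\rfloor$. Since $N\ge\eta n$,
\[
\P(d(V_1,V_2)\le r)=\E|B_r(V)|/N=O(n^{-1/2}). \qedhere
\]
\end{proof}

Let $\tau$ be a plane tree. A \textbf{copy} of $\tau$ in a map is a subtree
with a distinguished oriented edge which, with the cyclic orders inherited
from the map, is isomorphic to $\tau$ as a rooted plane tree. A
\textbf{chord} of a subtree is an edge outside it, possibly a loop, with
both ends on it. The next lemma is the key step. In genus $0$ it is in the
spirit of the pattern counts of Dershowitz and Zaks \cite{DZ}.

\begin{lem}\label{lem:swap}
Let $\tau,\tau'$ be plane trees with $\ell\ge1$ edges each. Then $\tau$ and
$\tau'$ have the same expected number of copies in $U_{g,n}$. They also
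have the same expected number of copies that have a chord.
\end{lem}
\begin{proof}
Write $\bar e$ for the reverse of an oriented edge $e$. A map is specified
by its graph and the cyclic order of the oriented edges leaving each
vertex. Its faces are the orbits of the \emph{tour}, which sends $e$ to the
successor of $\bar e$ in this cyclic order. Let $e_1,\dots,e_{2\ell}$ and
$e'_1,\dots,e'_{2\ell}$ be the tours of $\tau$ and $\tau'$ started at their
roots, with indices modulo $2\ell$.

Consider a map in $\mathcal U_{g,n}$ with a marked copy of $\tau$. Let
$L_i$ be the ordered list of oriented edges outside the copy that leave
from its $i$th corner, that is, between $\bar e_i$ and $e_{i+1}$. Replace
the vertices and edges of the copy by those of $\tau'$, and attach $L_i$
between $\bar e'_i$ and $e'_{i+1}$. If the root of the map was some $e_i$,
it becomes $e'_i$; otherwise it is kept.

If $L_i=(h_1,\dots,h_s)$, the steps of the old tour in the $i$th corner are
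\[
e_i\mapsto h_1,\quad \bar h_1\mapsto h_2,\quad\dots,\quad
\bar h_s\mapsto e_{i+1},
\]
or just $e_i\mapsto e_{i+1}$ if $L_i$ is empty. The new tour has the same
steps with $e'$ in place of $e$, and the steps at other vertices are
unchanged. So there is still a single orbit, and the result is a connected
map with one face. It has $n$ edges and $N$ vertices, hence genus $g$.

Replacing $\tau'$ by $\tau$ in the same way undoes the operation. We thus
have a bijection between elements of $\mathcal U_{g,n}$ with a marked copy
of $\tau$ and those with a marked copy of $\tau'$. It preserves chords,
since these are the edges whose two orientations both occur in the lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $\tau$ be the path with $\ell$ edges rooted at an end, and $\tau'$ the
star with $\ell$ edges rooted at its centre. The copies of $\tau$ are the
oriented paths of length $\ell$. A copy of $\tau'$ centred at $v$ is
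determined by $\ell$ oriented edges leaving $v$, one of them distinguished.
The number of such copies is therefore at most
\begin{equation}\label{eq:stars}
\ell\binom{\deg v}{\ell}\le2^\ell\,\frac{(\deg v)^\ell}{\ell!}
\le b^\ell e^{a\deg v}.
\end{equation}
By Lemma~\ref{lem:swap}, after dividing by $N$, the expected number of
paths of length $\ell$ starting at $V$ is at most $b^\ell\,\E e^{a\Delta}$.
This also holds for $\ell=0$. Sum over $0\le\ell\le r$ and use
Lemma~\ref{lem:degree}.
\end{proof}

This completes the lower bound in Theorem~\ref{thm:main}. The rest of the
section is needed only for Theorem~\ref{thm:inj}. Lemma~\ref{lem:swap} will
reduce that theorem to balls of radius $1$, for which a crude estimate is
enough. We split circuits into paths of $T$, as in \cite{JL}.

\begin{lem}\label{lem:one}
The event $\mathcal C$ that $B_1(V)$ contains a circuit has probability
$O(n^{-1/2})$.
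\end{lem}
\begin{proof}
Work in $G$ and condition on $T$ and $\lambda$. Let $\Lambda$ be the
maximum of all degrees of $T$ and all block sizes. The maximum degree of
$G$ lies between $\Lambda$ and $\Lambda^2$.

The edges of a circuit of $G$ of length at most $3$ form $k\in\{1,2,3\}$
vertex-disjoint paths in $T$. In cyclic order, each path ends in the block
where the next one starts. There are $O(n^k\Lambda^3)$ sequences of $k$
disjoint nontrivial paths in $T$ of total length at most $3$. Revealing the
positions in $\pi$ of their $2k$ endpoints one at a time, we see that the
$k$ required identifications occur with probability at most
$(\Lambda/(n-4))^k$. So the conditional expected number of such circuits is
$O(\Lambda^6)$.

Each of them lies in $B_1(v)$ for at most $\Lambda^2+1$ vertices $v$. Also
$B_1(v)$ is spanned by a star, so if it contains a circuit, it contains one
of length at most $3$. Hence $\P(\mathcal C)=O(\E\Lambda^8/N)$. Finally,
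by Lemma~\ref{lem:degree},
\[
\E\Lambda^8\le(\E\Lambda^{16})^{1/2}\le(N\,\E\Delta^{16})^{1/2}
=O(n^{1/2}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
If $B_r(V)$ contains a circuit, it has an edge $xy$ outside a breadth-first
spanning tree from $V$. Walk from $V$ to $x$ in the tree, cross this edge,
and return from $y$ to $V$ in the tree. This walk never backtracks. The
steps before its first return to a visited vertex therefore form a path of
some length $\ell\le2r$, and the next step is a chord of that path.

If $\ell=0$, there is a loop at $V$ and $\mathcal C$ occurs. A star centred
at $V$ that has a chord also forces $\mathcal C$. So for $\ell\ge1$,
Lemma~\ref{lem:swap} and \eqref{eq:stars} bound the expected number of
paths of length $\ell$ from $V$ that have a chord by
$b^\ell\,\E[e^{a\Delta}\one_{\mathcal C}]$. The probability in question is
thus at most
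\[
\sum_{\ell=0}^{2r}b^\ell\,\E[e^{a\Delta}\one_{\mathcal C}]
\le2b^{2r}\bigl(\E e^{2a\Delta}\cdot\P(\mathcal C)\bigr)^{1/2}
=O(b^{2r}n^{-1/4}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
The law of $U_{g,n}$ is invariant under re-rooting at a uniform oriented
edge. By Cauchy--Schwarz and Theorem~\ref{thm:lower}(ii),
\[
\P(B_r(v^*)\text{ contains a circuit})
=\frac N{2n}\,\E\bigl[\Delta\,\one_{\{B_r(V)\text{ contains a circuit}\}}\bigr]
=O(b^rn^{-1/8}).
\]
This tends to $0$ for $r=\lfloor\ve\log n\rfloor+1$ with
$\ve=1/(16\log b)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We bound the diameter directly.

\begin{thm}\label{thm:upper}
For every $A\ge1$ there is $C=C(A,\eta)$ such that
\[
\P(\diam(U_{g,n})>C\log n)=O(n^{-A}).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $A=3$ and note that $d(V_1,V_2)\le\diam(U_{g,n})$.
\end{proof}

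We use two lemmas, proved in Section~\ref{sec:remaining}. The second is a
form of the theorem of Bollob\'as and Chung \cite{BC} with a crude constant
and an explicit tail.

\begin{lem}[Sekanina \cite{Sek}]\label{lem:order}
The vertices of any finite tree can be listed, each once, so that
consecutive vertices are at distance at most $3$.
\end{lem}

\begin{lem}\label{lem:matching}
Let $H$ be the path $1,2,\dots,2g$ together with the edges of a uniform
perfect matching of $[2g]$. For every integer $k\ge\log(2g)$,
\[
\P(\diam(H)>204k)\le22e^{-k/10}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Work in $G$ and condition on $T$ and $\lambda$. In each block, pair the
first entry with the second, the third with the fourth, and so on. This
gives $\sum_i(\lambda_i-1)/2=g$ disjoint pairs of vertices of $T$. Since
$\pi$ is uniform, they form a uniform family of $g$ disjoint pairs.

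List the vertices of $T$ as $x_1,\dots,x_{n+1}$ according to
Lemma~\ref{lem:order}. Let $a_1<\dots<a_{2g}$ be the positions of the
paired vertices in this list, and put $a_0=0$ and $a_{2g+1}=n+2$. Match
$i,j\in[2g]$ when $x_{a_i}$ is paired with $x_{a_j}$. Choosing a family of
pairs is the same as choosing the set $\{a_1,\dots,a_{2g}\}$ and this
perfect matching, so these two objects are uniform and independent. Let $H$
be the graph of Lemma~\ref{lem:matching} built from the matching.

For $0\le i\le2g$, the $i$th \emph{segment} consists of the vertices $x_p$
with $a_i\le p\le a_{i+1}$ and $p\in[n+1]$. The segments cover the vertex
set of $T$. Given $0\le i,i'\le2g$, choose a geodesic of $H$ from
$\max(i,1)$ to $\max(i',1)$, by a rule depending only on $H$. Let $F(i,i')$
consist of $i$, $i'$ and all $j$ such that the geodesic uses the path edge
$\{j,j+1\}$. Then $|F(i,i')|\le\diam(H)+2$.

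By following the geodesic, we can go from any vertex of segment $i$ to any
vertex of segment $i'$ with two kinds of moves: jumps between paired
vertices, and steps $x_p\leftrightarrow x_{p+1}$ within segments indexed by
$F(i,i')$. After erasing loops, no step is used twice. In $G$ a jump costs
nothing and a step costs at most $3$. Therefore
\[
\diam(G)\le3\max_{i,i'}\sum_{j\in F(i,i')}(a_{j+1}-a_j).
\]

The sets $F(i,i')$ depend only on $H$, which is independent of the gaps. We
may thus condition on $H$ and apply Lemma~\ref{lem:comp} to each of the at
most $(n+1)^2$ sums, with $q/m=2g/(n+1)\ge\eta$. Take
$k=\lceil10A\log n\rceil$ and $t=\lceil300k/\eta\rceil$. Together with
Lemma~\ref{lem:matching}, this gives
\[
\P(\diam(G)>3t)\le22e^{-k/10}+(n+1)^2\,2^{204k+2}e^{-150k}=O(n^{-A}),
\]
because $2^{204}<e^{142}$. Since $3t\le C(A,\eta)\log n$, the theorem
follows from Proposition~\ref{prop:model}.
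\end{proof}

\subsection{Remaining proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We show by induction that the list can start at any given vertex $v$ and
end within distance $1$ of $v$. This is clear for a single vertex.
Otherwise delete an edge $vw$, and take such lists for the two components,
starting at $v$ and at $w$. Write the first, followed by the reverse of the
second. The two entries at the junction are at distance at most $1+1+1$,
and the list ends at $w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Put $\delta=1/100$. Call $S\subseteq[2g]$ \emph{bad} if the set $W$ of its
$H$-neighbours outside $S$ satisfies $|W|\le\delta|S|$. Fix $1\le s\le g$
and let $u=s/(2g)\le1/2$. We bound the probability that there is a bad set
of size $s$.

Such a set $S$ is a union of some of the at most $|W|+1$ intervals left
when $W$ is deleted from the path. So the number of candidates for $(S,W)$
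is at most
\[
\sum_{w\le\delta s}\binom{2g}{w}2^{w+1}
\le2(\delta u)^{-\delta s}(1+2\delta u)^{2g}
\le2\Bigl(\frac{e^2}{\delta u}\Bigr)^{\delta s}.
\]
For a given candidate, every point of $S$ must be matched into $S\cup W$.
Reveal the partner of a not yet matched point of $S$, and do this
$\lceil s/2\rceil$ times. If the first $i$ partners lie in $S\cup W$, the
next one does so with probability
\[
\frac{s+|W|-2i-1}{2g-2i-1}\le(1+\delta)u\le\sqrt u .
\]
Hence a bad set of size $s$ exists with probability at most
\[
2\Bigl(\frac{e^2}{\delta u}\Bigr)^{\delta s}u^{s/4}
\le2\Bigl((100e^2)^{0.01}\,2^{-0.24}\Bigr)^s\le2e^{-s/10}.
\]
Summing over $s$, with probability at least $1-22e^{-k/10}$ there is no bad
set with $k\le|S|\le g$.

Suppose this holds. As $H$ is connected, a ball of radius $k$ has at least
$\min(k,2g)$ vertices. Each further unit of radius multiplies its size by
at least $1.01$, until the size exceeds $g$. Since $1.01^{101k}>e^k\ge2g$,
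every ball of radius $102k$ has more than $g$ vertices. Any two such balls
meet.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:lambda}}\label{app:lambda}

Let $M=N-1=n-2g$. For $\mathbf k\in\mathbb Z_{\ge0}^M$ put
$|\mathbf k|=\sum_ik_i$ and $w(\mathbf k)=\prod_i(2k_i+1)^{-1}$, and let
$Z_h=\sum_{|\mathbf k|=h}w(\mathbf k)$. The probability that
$\lambda_1=2j+1$ vanishes for $j>g$. For $j\le g$ it is proportional to
$Z_{g-j}/(2j+1)$, and comparison with $j=0$ shows that it is at most
$Z_{g-j}/Z_g$. So it suffices to prove $Z_{h+1}\ge(1+\eta^2/3)Z_h$ for
$0\le h<g$.

Write $h+1$ as the sum of the coordinates in each term of $(h+1)Z_{h+1}$,
and lower the chosen coordinate by one. This gives
\[
(h+1)Z_{h+1}
=\sum_{|\mathbf k|=h}w(\mathbf k)\sum_{i=1}^M(k_i+1)\frac{2k_i+1}{2k_i+3}
=\sum_{|\mathbf k|=h}w(\mathbf k)\Bigl(h+\sum_{i=1}^M\frac1{2k_i+3}\Bigr).
\]
By Cauchy--Schwarz, \eqref{eq:range} and $h+1\le n/2$,
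\[
\sum_{i=1}^M\frac1{2k_i+3}\ge\frac{M^2}{2h+3M}\ge\frac{\eta^2n}3
\ge1+\frac{\eta^2n}6\ge1+\frac{\eta^2}3(h+1).
\]
Substituting and dividing by $h+1$ finishes the proof. \qed

\section{Proof of Lemma~\ref{lem:comp}}\label{app:comp}

The gaps are exchangeable, so we may take the first $j$ of them. We may
also assume $t\le m$, since $\Sigma\le m+1$. Let $X$ be the number of points
of the random subset in $[t]$. Then $\Sigma>t$ implies $X<j$.

Now $2^{t-X}$ is the number of subsets of $[t]$ that avoid the random
subset, and a given set of size $s$ avoids it with probability at most
$(1-q/m)^s$. So $\E2^{t-X}\le(2-q/m)^t$ by the binomial theorem. Markov's
inequality gives
\[
\P(X<j)\le2^j\,\E2^{-X}\le2^j\Bigl(1-\frac q{2m}\Bigr)^t
\le2^je^{-qt/(2m)},
\]
as required. \qed

\end{document}
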